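# Quantum phase diagram of fermionic dipolar gases in a planar array of 1D tubes with backward scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of dipolar fermions in a planar array of equally filled one-dimensional tubes, including inter-tube backward scattering of every range and order. Within Luttinger liquid theory, we minimize the scaling dimension analytically over all backward scattering operators and all bosonic order parameters. For the infinite array this gives explicit phase boundaries for any dipole orientation and any forward scattering strength below collapse. Two of the four phases of the forward scattering theory change qualitatively. The gapless charge density wave is replaced by a state with all tubes locked together. The inter-tube $s$-wave superfluid shrinks to a strip of relative width below 1%, and is absent from every weakly coupled finite array of three or more tubes. The gauge-phase density wave survives at every repulsive inter-tube coupling. A one-loop bound, independent of the number of tubes, shows that it also survives finite backward scattering.

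## I. Introduction

Dipolar forces couple one-dimensional (1D) gases even when no particle can tunnel between them. Huang and Wang [1] studied fermions in a planar array of $N$ such tubes. They kept only forward scattering and numerically compared four order parameters. Each dominates for some dipole orientation: the charge density wave (CDW), the intra-tube $p$-wave superfluid ($p$-SF), the inter-tube gauge-phase density wave (GPDW), and the inter-tube $s$-wave superfluid ($s$-SF). Their diagram, reviewed in Ref. [2], assumes that backward scattering is irrelevant or negligible.

Backward scattering has been treated in several related settings. Chang *et al.* [3] solved the one-loop problem for two fermionic tubes. For bosons, Kollath, Meyer and Giamarchi [4] wrote the dimensions of the two-tube operators in an infinite array and compared them up to range five. Locked states of $N$ bosonic tubes were described in Refs. [5,6], and Ref. [5] also gives the first-order relevance criterion for a pair of tubes. Crystallization of lattice fermions was studied in Ref. [7], and transport and collapse in condensate arrays in Ref. [8].

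The gapless state of such an array is a sliding Luttinger liquid [9]. Testing it against all operators is a shortest lattice vector problem [10]. To our knowledge this problem has not been solved for the dipolar array, nor has the fate of the two inter-tube fermionic phases been determined for $N>2$.

In this paper we answer both questions. We show that a two-tube process always decides the stability of the liquid, and we identify that process for the infinite array. We then show that only three order parameters can dominate the stable infinite array, and we obtain their boundaries, Eqs. (13) and (18). For a finite array, over a wide range of couplings, the locking of one pair of tubes forces all tubes to lock. At weak coupling the whole $s$-SF region of Ref. [1] becomes locked, as does up to half of its GPDW region.

Section II introduces the model and the inequalities we use. Section III treats backward scattering, and Sec. IV the correlation functions. Section V gives the phase diagram in terms of the dipole angles and the effect of finite backward scattering amplitudes. We summarize in Sec. VI. Three appendices contain the remaining estimates.

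## II. System Hamiltonian and method

### A. Interaction matrix elements

The tubes have radius $R$, run along $z$, and sit at $y=jd$ with $d\gg R$. They share the same Fermi momentum $k_F$, and there is no tunneling. The dipoles have mass $m_0$, moment $D$, and direction $\hat E=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$.

We Fourier transform $-D^2(\hat E\cdot\nabla)^2r^{-1}$ along $z$. For tubes a distance $ld$ apart and $0<q\ll1/R$, this gives

$$
\begin{aligned}
\tilde V_l(q)=2D^2\Big[&\sin^2\theta\cos2\phi\,\frac{q}{ld}\mathcal K_1(qld)+(\cos^2\theta-\sin^2\theta\sin^2\phi)\,q^2\mathcal K_0(qld)\\
&+i\sin2\theta\sin\phi\;q^2\mathcal K_1(qld)\Big],
\end{aligned}\tag{1}
$$

where $\mathcal K_n$ are modified Bessel functions. The dimensionless forward and backward amplitudes are $\tilde V_l(0)/\pi\hbar v_F=b/l^2$ and $y_l=\tilde V_l(2k_F)/\pi\hbar v_F$. The latter is exponentially small for $k_Fd\gg1$.

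Inside a tube, only the combination $\tilde V_0(0)-\tilde V_0(2k_F)\equiv\pi\hbar v_F(a-1)$ acts on identical fermions. For a Gaussian transverse profile,

$$
a=1+\lambda\Lambda(1-3\cos^2\theta),\qquad b=2\lambda\sin^2\theta\cos2\phi. \tag{2}
$$

Here $\lambda=\gamma/\pi k_Fd$, $\gamma=m_0D^2/\hbar^2d$, and $\Lambda=(d/R)^2\sigma e^\sigma E_1(\sigma)$, with $\sigma=2k_F^2R^2$ and $E_1$ the exponential integral. The model of Ref. [1] corresponds to $\Lambda=(d/R)^2$. Until Sec. V we treat $a$ and $b$ as arbitrary, so $a$ may also be the fully renormalized stiffness of one tube.

### B. Luttinger liquid Hamiltonian

The bosonized forward scattering Hamiltonian is

$$
H=\frac{\hbar v_F}{2\pi}\int dz\,\big[(\partial_z\boldsymbol\Theta)^2+\partial_z\boldsymbol\Phi\cdot M\,\partial_z\boldsymbol\Phi\big],\qquad M=a+bT, \tag{3}
$$

with $T_{jj}=0$ and $T_{jk}=(j-k)^{-2}$.

A product of fermion fields is a vertex operator $e^{i(\mathbf q\cdot\boldsymbol\Theta+\mathbf m\cdot\boldsymbol\Phi)}$, with integers $q_j\equiv m_j$ (mod 2). It is bosonic if $\sum_jq_j$ is even. Its correlation function decays as $|z|^{-2\Delta}$, where

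$$
\Delta=\tfrac14\left(\mathbf m\cdot K\mathbf m+\mathbf q\cdot K^{-1}\mathbf q\right),\qquad K=M^{-1/2}. \tag{4}
$$

The exponent used in Ref. [1] is $\alpha=2-2\Delta$. With $\mathbf e_j$ the unit vector of tube $j$, the four standard orders are as follows.

| Order | $\mathbf q$ | $\mathbf m$ |
|---|---|---|
| CDW | $0$ | $2\mathbf e_j$ |
| $p$-SF | $2\mathbf e_j$ | $0$ |
| GPDW | $\mathbf e_j-\mathbf e_k$ | $\mathbf e_j+\mathbf e_k$ |
| $s$-SF | $\mathbf e_j+\mathbf e_k$ | $\mathbf e_j-\mathbf e_k$ |

A term in the Hamiltonian must conserve momentum and the particle number in each tube. The allowed vertex operators are therefore $e^{2i\mathbf n\cdot\boldsymbol\Phi}$, with integer $\mathbf n$ and $\sum_jn_j=0$. They have dimension $\mathbf n\cdot K\mathbf n$. We write $B_{jk}$ for the dimension of the two-tube operator $\mathbf n=\mathbf e_j-\mathbf e_k$.

In Secs. III and IV we use the standard rules of bosonization [12]. Every allowed operator is present with a small amplitude. A fixed point is unstable if one of them has dimension below 2, and a relevant operator pins its argument. We make no expansion in $a-1$ or $b$.

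### C. Bounds on scaling dimensions

For the infinite array we write the transverse momentum as $\pi(1-p)/d$, with $0\le p\le1$. The eigenvalues of $T$ are then $\pi^2(3p^2-1)/6$. It follows that $K=\kappa G$ and $K^{-1}=F/\kappa$, where

$$
G(p)=\frac1{F(p)}=\frac1{\sqrt{1+wp^2}},\qquad \kappa=\Big(a-\frac{\pi^2b}{6}\Big)^{-1/2},\qquad w=\frac{\pi^2b\kappa^2}{2}. \tag{5}
$$

We work in the range where arrays of all sizes are stable against collapse, which is $\kappa$ real and $w>-1$. The sign of $w$ is that of $\cos2\phi$. The matrix elements at distance $l$ are

$$
G_l=(-1)^l\int_0^1\cos(\pi lp)\,G(p)\,dp, \tag{6}
$$

and likewise for $F_l$. Three simple tools control these quantities.

The first is a variational formula. Suppose that pinning confines the fluctuations of $\boldsymbol\Phi$ to a subspace $S$. The Luttinger matrix is then the inverse square root of $M$ restricted to $S$. Using $t^{-1/2}=\frac2\pi\int_0^\infty d\omega/(t+\omega^2)$, the dimension of $e^{2i\mathbf n\cdot\boldsymbol\Phi}$ becomes

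$$
\Delta_S(\mathbf n)=\frac2\pi\int_0^\infty d\omega\,\max_{\mathbf v\in S}\big[2\mathbf n\cdot\mathbf v-\mathbf v\cdot(M+\omega^2)\mathbf v\big]. \tag{7}
$$

Thus shrinking $S$ can only lower a dimension. A finite array is itself such a restriction of the infinite one, so $\mathbf n\cdot K\mathbf n\le\kappa\,\mathbf n\cdot G\mathbf n$ for every $N$.

The second tool is Jensen's inequality for $t^{-1/2}$, which gives for every $N$

$$
\mathbf n\cdot K\mathbf n\ \ge\ \frac{|\mathbf n|^3}{\sqrt{\mathbf n\cdot M\mathbf n}}=\frac{\kappa|\mathbf n|^2}{\sqrt{1+w\langle p^2\rangle}},\qquad 
\langle p^2\rangle=\frac13+\frac{2}{\pi^2}\frac{\mathbf n\cdot T\mathbf n}{|\mathbf n|^2}. \tag{8}
$$

Brackets denote an average over $p$, weighted by the normalized squared Fourier amplitude of the vector in question.

The third tool is convexity in $p$. For $w>0$, $G$ is concave in $1/p$, while $F$ is convex in $p$ and concave in $p^2$. Therefore

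$$
\langle G\rangle\le\big(1+w\langle1/p\rangle^{-2}\big)^{-1/2},\qquad \sqrt{1+w\langle p\rangle^2}\le\langle F\rangle\le\sqrt{1+w\langle p^2\rangle}. \tag{9}
$$

The weights $1-\cos\pi p$ and $1-\cos2\pi p$ give the cosine integrals $\langle1/p\rangle=1.648\ldots<\sqrt3$ and $2.437\ldots<\sqrt6$. The weight $1+\cos\pi p$ gives $\langle p^2\rangle=\mu\equiv\frac13-\frac2{\pi^2}\approx0.1307$. Hence, for $w>0$,

$$
\begin{aligned}
&G_0+G_1<(1+w/3)^{-1/2},&&G_0-G_2<(1+w/6)^{-1/2},\\
&F_0\le(1+w/3)^{1/2},&&F_0-F_1\le(1+\mu w)^{1/2}.
\end{aligned}\tag{10}
$$

The second line also holds for $w<0$. In that range $G_0-G_1$ is convex in $w$, and at $w=-1$ it equals $\frac\pi2[1+J_0(\pi)]\approx1.0929$. Hence, for $w<0$,

$$
G_0-G_1\le1+0.093|w|,\qquad F_0\le1-|w|/6. \tag{11}
$$

## III. Backward scattering and system instability

### A. Reduction to two-tube processes

We first show that a two-tube operator is always more relevant than any higher process. For $N=2$ this is immediate, so let $N\ge3$. Since $\sum_jn_j=0$, the integer $|\mathbf n|^2$ is even. Every higher process therefore has $|\mathbf n|^2\ge4$.

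For $w\le0$, Eq. (8) bounds its dimension below by $4\kappa$. Equations (7) and (11) give $B_{j,j+1}<2.19\kappa$, which is smaller.

For $w>0$, Eqs. (7) and (10) give

$$
B_{j,j+2}<2\kappa(1+w/6)^{-1/2}. \tag{12}
$$

If $|\mathbf n|^2\ge6$, Eq. (8) gives a dimension of at least $6\kappa(1+w)^{-1/2}$. If $|\mathbf n|^2=4$, the vector has two entries $+1$ and two entries $-1$. Then $\mathbf n\cdot T\mathbf n\le4$ and $\langle p^2\rangle<2/3$, so the dimension is at least $4\kappa(1+2w/3)^{-1/2}$. Both bounds exceed the right side of Eq. (12) for all $w>0$.

Thus, for every $N$, the liquid is stable against all backward scattering when $\min B_{jk}>2$, and unstable when $\min B_{jk}<2$.

### B. Stability boundary

In the infinite array $B_{j,j+l}=2\kappa(G_0-G_l)$. Appendix A shows that $\sup_{l\ge1}G_l$ equals $G_1$ for $w<0$ and $\max(0,G_2)$ for $w>0$. The liquid is therefore stable for $\kappa>\kappa_c$ and unstable for $\kappa<\kappa_c$, where

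$$
\kappa_c=\frac1{G_0-\max(0,G_1,G_2)}. \tag{13}
$$

For attraction between tubes, nearest neighbors lock first. For repulsion, the threshold is set by second neighbors or by arbitrarily distant tubes. The nearest-neighbor operator, on which the boundaries drawn in Ref. [4] are based, is then the least relevant two-tube operator. Since only $\boldsymbol\Phi$ enters, Eq. (13) also applies to that bosonic problem.

For $b<0$ the boundary can be located to 2% for every $N$. Let $K_\sigma=(a-b)^{-1/2}=\kappa(1+\mu w)^{-1/2}$. With the weight $1+\cos\pi p$ and $t=|w|/(1-\mu|w|)$, we have

$$
\kappa(G_0-G_1)/K_\sigma=\big\langle[1-t(p^2-\mu)]^{-1/2}\big\rangle .
$$

The right side is convex in $t$ and has zero slope at $t=0$. Its maximum is thus at $w=-1$, where it equals $1.0929\sqrt{1-\mu}<1.02$. With Eqs. (7) and (8), this gives

$$
2K_\sigma\le\min B_{jk}\le2\kappa(G_0-G_1)<2.04\,K_\sigma\qquad(b<0). \tag{14}
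$$

### C. Absence of partially locked states

A finite array might lock only some of its tubes. Following the approach of Emery, Kivelson and Zachar [11], we test such partially gapped fixed points for stability. We find that, for $-1<w\le7/3$ and any $N$, **once one $B_{jk}$ is below 2, the only stable Gaussian fixed point has all $N-1$ relative modes pinned.** This range covers all attractive couplings, and repulsive ones up to $7/16$ of the collapse value of $b$.

Let $S$ be any subspace that contains the uniform vector and has dimension at least two. If $\Phi_j-\Phi_k$ is not pinned, it remains relevant by Eq. (7), and we are done.

Otherwise, group the tubes into clusters whose relative fields are pinned. Some cluster $C$ has size $\nu\ge2$. It contains a tube adjacent to a tube of another cluster $C'$, of size $\nu'$. On $S$, the operator coupling these two tubes is equivalent to

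$$
\bar{\mathbf n}=\frac1\nu\sum_{i\in C}\mathbf e_i-\frac1{\nu'}\sum_{i\in C'}\mathbf e_i ,
$$

so its dimension obeys $\Delta_S\le\kappa\,\bar{\mathbf n}\cdot G\bar{\mathbf n}$.

For $0\le w\le7/3$ we have $G(p)\le1$ and $|\bar{\mathbf n}|^2\le3/2$. Equation (8) then gives

$$
\Delta_S\le\tfrac32\kappa\le2\kappa(1+w/3)^{-1/2}\le B_{jk}<2 .
$$

For $w<0$, Appendix A gives $0\le G_l\le G_1=\rho G_0$ for $l\ge1$, with $\rho<0.305$. Keeping only the adjacent pair in the cross term,

$$
\frac{\bar{\mathbf n}\cdot G\bar{\mathbf n}}{G_0}\le2\rho+(1-\rho)\Big(\frac1\nu+\frac1{\nu'}\Big)-\frac{2\rho}{\nu\nu'}\le\frac{3-\rho}2<\frac{2(1-\rho)}{1.02}. \tag{15}
$$

The second step holds because the expression increases with $1/\nu$ and $1/\nu'$ when $\rho<1/3$. The last step holds for $\rho<0.315$. Equation (14) now gives $\Delta_S<2K_\sigma\le B_{jk}<2$. In both cases the partially locked state is unstable.

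Some restriction on $w$ is necessary. For $N=3$, $a=1.2$ and $b=0.7$, one has $B_{13}=2/\sqrt{1.025}<2$. After the outer tubes lock, Eq. (8) bounds all remaining dimensions below by $1.5/\sqrt{0.325}>2$.

For any $w>0$, however, $\kappa<\kappa_c$ implies complete locking at sufficiently large $N$. If $G_2\le0$, all sufficiently distant pairs are relevant, and they connect the array. If $G_2>0$, the even and odd tubes each lock. The operator joining them has dimension at most $\kappa(1/\nu+1/\nu')$, which tends to zero.

This subsection uses the assumption that allowed amplitudes do not vanish. Exactly at $\phi=0$ or $\theta=\pi/2$, a mirror symmetry can cancel an amplitude between clusters. The conclusion refers to generic orientations.

## IV. Correlation functions and scaling exponents

### A. The infinite array

We now minimize Eq. (4) over all bosonic operators, for $\kappa>\kappa_c$. Operators containing gradients have $\Delta\ge1$. The vertex operators fall into three classes.

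In the first class $\mathbf q=0$ and $\mathbf m=2\mathbf n$. Subtracting a distant translate of $\mathbf n$ from $\mathbf n$ gives an allowed backward scattering operator, whose dimension tends to $2\Delta$. Stability thus forces $\Delta\ge1$ for every density wave.

In the second class $\mathbf q\ne0$ has only even entries. In the third, $\mathbf q$ and $\mathbf m$ each have a nonzero even number of odd entries. The lattice minima found in Appendix B bound these two classes below by

$$
\Delta_p=\frac{F_0}{\kappa} \tag{16}
$$

and

$$
\Delta_\perp=\frac12\Big[\kappa(G_0-|G_1|)+\frac{F_0-|F_1|}{\kappa}\Big], \tag{17}
$$

respectively. The $p$-SF attains the first bound. The second is attained by the nearest-neighbor GPDW for $w>0$, and by the nearest-neighbor $s$-SF for $w<0$.

One of these two dimensions is always below 1. For $w\le0$, Eq. (11) gives $\Delta_p<F_0(G_0-G_1)\le1$. For $w>0$ we use Eq. (10). If $\kappa(G_0+G_1)\ge1$, then $\Delta_p\le F_0(G_0+G_1)<1$. Otherwise both terms in the bracket of Eq. (17) are below 1, because $(F_0-F_1)/\kappa<(F_0-F_1)(G_0-G_2)<1$.

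Hence no density wave and no multi-particle composite dominates the stable liquid. The two remaining candidates cross at

$$
\kappa_p=\sqrt{\frac{F_0+|F_1|}{G_0-|G_1|}}. \tag{18}
$$

The numerator and denominator are averages of $F$ and $1/F$ with the same weight. For $w\neq0$, the Cauchy–Schwarz inequality gives $\kappa_p>1/(G_0-|G_1|)\ge\kappa_c$. An inter-tube phase therefore exists for every $w\ne0$.

Its width depends strongly on the sign of $w$. For the GPDW, $\kappa_p/\kappa_c\to1.59$ as $w\to\infty$. For the $s$-SF, Eqs. (10) and (14) give

$$
\kappa_p/\kappa_c=\sqrt{(F_0-F_1)(G_0-G_1)}<1.01 \tag{19}
$$

at every attractive coupling.

### B. Inter-tube pairing in a finite array

Let $b<0$ and $\mathbf u=\mathbf e_j-\mathbf e_k$. By Eq. (4), the $s$-SF dimension exceeds the mean $p$-SF dimension of the two tubes by $\frac14\mathbf u\cdot(K-K^{-1})\mathbf u$. If $K_\sigma\ge1$, Jensen's inequality gives $\mathbf u\cdot K\mathbf u\ge2\ge\mathbf u\cdot K^{-1}\mathbf u$. Together with Eq. (14), this confines a stable $s$-SF to

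$$
0.98<K_\sigma<1 \tag{20}
$$

for every $N$.

Appendix C shows that even this strip contains no $s$-SF when $3\le N<\infty$ and $|b|\le a/24$. The two outermost tubes lock before inter-tube pairing can dominate anywhere. For the parameters of the diagram in Ref. [1] ($\gamma=0.6$, $k_Fd=7$, $d/R=5$), the condition $|b|\le a/24$ holds throughout the strip. At such couplings, the narrow phase of Eq. (19) exists only if $N\to\infty$ is taken before the long-distance limit.

### C. The locked phase

The one gapless mode of a fully locked array has Luttinger parameter

$$
K_N=\Big[a+2b\sum_{l=1}^{N-1}\frac{1-l/N}{l^2}\Big]^{-1/2}. \tag{21}
$$

As in the bosonic chain liquid [5,6], an operator can have algebraic correlations only if $\mathbf q=Q(1,\dots,1)$. Its dimension is

$$
\Delta=\frac{K_N}{4N}\Big(\sum_jm_j\Big)^2+\frac{NQ^2}{4K_N}. \tag{22}
$$

For $N\ge3$, the $p$-SF, $s$-SF and GPDW correlations thus all decay exponentially.

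In this phase $K_N<\sqrt N$. For $b\ge0$, locking requires $a>1$, so $K_N<1$. For $b<0$ it requires $K_\sigma<1$. Then $K_N^2<(1-\mu)/(1-\langle p^2\rangle)$, with the average taken in the uniform vector, for which

$$
1-\langle p^2\rangle=\frac4{\pi^2N}\sum_{l\ge1}\frac{\min(l,N)}{l^2}>\frac{0.92}N>\frac{1-\mu}N .
$$

The $2k_F$ density wave therefore has $\Delta=K_N/N<N^{-1/2}$. For $N\ge3$, a bosonic operator with $Q\neq0$ has $NQ^2\ge4$, and so $\Delta>N^{-1/2}$. The density wave is always dominant, and its decay exponent vanishes as $N\to\infty$.

## V. Complete phase diagram and discussion

### A. Results for small backward scattering

Collecting the results above, the infinite array has the following phases at all couplings below collapse.

| | $\cos2\phi>0$ | $\cos2\phi<0$ |
|---|---|---|
| $\kappa>\kappa_p$ | $p$-SF | $p$-SF |
| $\kappa_c<\kappa<\kappa_p$ | GPDW | $s$-SF (width below 1%) |
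| $\kappa<\kappa_c$ | locked density wave | locked density wave |

Equations (2) and (5) convert these boundaries to dipole angles.

At weak coupling the boundaries are elementary for every $N$. To first order in $\epsilon=M-1$,

$$
\begin{gathered}
\alpha_{\rm CDW}=-\alpha_{p\text{-SF}}=\epsilon_{jj},\qquad\alpha_{\rm GPDW}=-\alpha_{s\text{-SF}}=\epsilon_{jk},\\
x_{jk}\equiv2-B_{jk}=\tfrac12(\epsilon_{jj}+\epsilon_{kk})-\epsilon_{jk}.
\end{gathered}\tag{23}
$$

For $\Lambda>2$ and $|s|\le1$, the line $a-1=sb$ lies at the angle $\theta_s$ given by

$$
\sin^2\theta_s=\frac{2\Lambda}{3\Lambda-2s\cos2\phi}. \tag{24}
$$

For $\cos2\phi<0$, the $p$-SF gives way directly to the locked phase as $\theta$ increases through $\theta_1$. For $\cos2\phi>0$, the GPDW lies between these two phases, in the window

$$
\theta_{-1}<\theta<\theta_{1/(N-1)^2}. \tag{25}
$$

Forward scattering alone would give $\theta_{-1}<\theta<\theta_1$ for both inter-tube phases. For the GPDW this is correct only at $N=2$. As $N$ grows, the upper boundary moves to the magic angle $\theta_0=\cos^{-1}\sqrt{1/3}$.

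### B. Results for finite backward scattering

When $k_Fd$ is of order one, $y_1$ is comparable to $b$. At weak coupling we can then use the one-loop equations for coupled chains [7,13]. In our notation they are

$$
\begin{gathered}
\frac{dy_{jk}}{d\ell}=x_{jk}y_{jk}-\frac12\sum_{i\ne j,k}y_{ji}y_{ik},\\
\frac{d\epsilon_{jj}}{d\ell}=\frac12\sum_{i\neq j}|y_{ji}|^2,\qquad\frac{d\epsilon_{jk}}{d\ell}=-\frac12|y_{jk}|^2\quad(j\ne k),
\end{gathered}\tag{26}
$$

with $y_{kj}=y_{jk}^*$. Every $x_{jk}$ is nondecreasing. Finite amplitudes therefore cannot restore a liquid that Eq. (23) finds unstable.

For the converse, define $\bar y_l=\max_j|y_{j,j+l}|$ and $Y=2\sum_{l\ge1}\bar y_l$. Equation (26) gives

$$
\frac{dx_{jk}}{d\ell}\le\frac32\sum_l\bar y_l^2\le\frac38Y^2,
$$

and the same bound holds for $d\epsilon_{jj}/d\ell$. Suppose that initially all $x_{jk}\le-Z_0$, with $Z_0>Y(0)$. Set $Z(\ell)=Z_0-\frac38\int_0^\ell Y^2d\ell'$. Then $x_{jk}\le-Z$ along the flow, and the right derivatives satisfy

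$$
\frac{dY}{d\ell}\le-ZY+\frac12Y^2,\qquad\frac{d(Z-Y)}{d\ell}\ge Y\Big(Z-\frac78Y\Big). \tag{27}
$$

Hence $Z-Y$ never falls below its initial positive value. It follows that $Y$ decays exponentially and the flow ends at a stable liquid.

Now let $b>0$ and suppose that

$$
2\sum_{l\ge1}|y_l|<1-a<b. \tag{28}
$$

We may take $Z_0=1-a$, so the liquid is stable and every $\epsilon_{jj}\le-Z$ stays negative. By Eq. (23), the $p$-SF then beats both the CDW and the $s$-SF. The combination $\epsilon_{jj}+\epsilon_{j,j\pm1}$ starts positive and is nondecreasing, so the GPDW beats the $p$-SF in every tube.

Equation (28) thus guarantees a GPDW ground state at one loop for every $N$. For thin tubes with $k_Fd=2$ and $\phi=0$, Eq. (1) gives $2\sum_l|y_l|\approx0.28\,b$ at the magic angle. Most of the large-$N$ window $0<1-a<b$ then remains.

The usual estimate of the locking gap is $E_F|y|^{1/(2-B)}$ [12]. It is extremely small at $k_Fd=7$ and weak coupling, so the exponents of Ref. [1] should still describe a long intermediate range of distances there. The change of ground state should be easiest to observe at $k_Fd\sim1$.

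## VI. Summary

We have obtained the phase diagram of the infinite dipolar array within Luttinger liquid theory, allowing all backward scattering operators and all bosonic order parameters. The $p$-SF and GPDW occupy extended regions. The gapless CDW, and all but a narrow strip of the $s$-SF, are replaced by a locked density wave. We have not classified the partially locked states of finite arrays with $w>7/3$, nor determined the relative phases of the locked tubes. At finite backward scattering we have bounded the locking transition from both sides, without locating it exactly.

## Appendix A: Matrix elements of $G$ and $F$

*Attractive coupling.* The matrix elements of $p^2$ are $1/3$ at $l=0$ and $2/(\pi l)^2$ otherwise. This sequence is positive, symmetric and decreasing in $|l|$, and convolution preserves these properties. Expanding in powers of $|w|p^2$ shows that $G_l$ and $-F_l$ are positive and nonincreasing for $l\ge1$.

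The ratio $\rho=G_1/G_0$ is the average of the increasing function $-\cos\pi p$ with weight $G(p)$. Passing to $w=-1$ multiplies this weight by an increasing function, which raises the average. Hence $\rho\le-J_0(\pi)<0.305$.

*Repulsive coupling.* Two integrations by parts give

$$
F_l=\frac1{(\pi l)^2}\int_0^1F''(p)\,[1-\cos\pi l(1-p)]\,dp .
$$

Since $F''>0$ and $1-\cos lt\le l^2(1-\cos t)$, we have $0\le F_l\le F_1$ for $l\ge1$.

For $G_l$, put $\eta=w^{-1/2}$ and $f(p)=(p^2+\eta^2)^{-1/2}$. Extending the integral in Eq. (6) to infinity gives

$$
\sqrt w\,G_l=(-1)^l\mathcal K_0(\pi l\eta)-I_l,\qquad I_l=\int_0^\infty\cos(\pi lt)f(1+t)\,dt. \tag{A1}
$$

Rotating the contour, $I_l=-\int_0^\infty e^{-\pi lt}\,{\rm Im}f(1+it)\,dt$, where ${\rm Im}f<0$. Thus $I_l$ is positive and decreases to zero. It follows that $G_l<0$ for odd $l$, that $|G_l|\le|G_1|$ for $l\geq1$, and that $G_l\to0$.

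It remains to treat even $l\ge4$. Integrating by parts three times and using $|f'''|\le9p(p^2+\eta^2)^{-5/2}$, we find

$$
\big|(\pi l)^2(1+\eta^2)^{3/2}I_l-1\big|\le\frac3{\pi l}. \tag{A2}
$$

Suppose first that $\eta\le0.4$. The function $\mathcal K_0(t)-\mathcal K_0(2t)$ decreases, because $t\mathcal K_1(t)$ does. Therefore

$$
\sqrt w\,(G_2-G_l)>\mathcal K_0(0.8\pi)-\mathcal K_0(1.6\pi)-I_2>0.057-0.038>0 .
$$

Suppose next that $\eta\ge0.4$. Using $\mathcal K_0(t)<\sqrt{\pi/2t}\,e^{-t}$,

$$
(\pi l)^2(1+\eta^2)^{3/2}\mathcal K_0(\pi l\eta)<\frac{(\pi l)^2(1+\eta^2)^{3/2}}{\sqrt{2l\eta}}\,e^{-\pi l\eta}.
$$

The right side decreases in both $l$ and $\eta$ in this range. At $l=4$, $\eta=0.4$ it is below $0.73<1-3/(4\pi)$. Equations (A1) and (A2) then give $G_l<0$.

In both cases $G_l\le\max(0,G_2)$, as used in Eq. (13).

## Appendix B: Lattice minima

Let $\mathbf x\ne0$ be an integer vector of finite support. We show that

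$$
\mathbf x\cdot F\mathbf x\ge F_0. \tag{B1}
$$

If $\mathbf x$ has a nonzero even number of odd entries, so that $|\mathbf x|^2$ is even, we show also that

$$
\mathbf x\cdot G\mathbf x\ge2(G_0-|G_1|),\qquad\mathbf x\cdot F\mathbf x\ge2(F_0-|F_1|). \tag{B2}
$$

Applying Eq. (B1) to $\mathbf q/2$ gives Eq. (16). Applying Eq. (B2) to $\mathbf m$ and $\mathbf q$ gives Eq. (17). For $|\mathbf x|^2=2$, Eq. (B2) follows directly from Appendix A.

*The form $G$.* Let $|\mathbf x|^2\ge4$, so that $\mathbf x\cdot G\mathbf x\ge4\min_pG$. For $w\le0$ this equals $4$, which exceeds $2(G_0-G_1)$ by Eq. (11). For $w>0$ it equals $4(1+w)^{-1/2}$, which exceeds $2(G_0+G_1)$ by Eq. (10).

*The form $F$ for $w\le0$.* Since $F_l\le0$ for $l\ge1$,

$$
\mathbf x\cdot F\mathbf x=\sqrt{1+w}\,|\mathbf x|^2+\sum_{l\ge1}|F_l|\sum_j(x_j-x_{j+l})^2 .
$$

Replacing every nonzero entry by 1 does not increase this expression. Neither does moving the $s$ occupied sites together into an interval, because $|F_l|$ is nonincreasing. An interval gives $s\sqrt{1+w}+2\sum_l\min(l,s)|F_l|$, which increases with $s$. Its values at $s=1$ and $s=2$ are the required bounds.

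*The form $F$ for $w>0$.* Equation (9) gives $\mathbf x\cdot F\mathbf x\ge\sqrt{|\mathbf x|^4+wP^2}$, where $P=|\mathbf x|^2\langle p\rangle$. With $\tilde x_j=(-1)^jx_j$, the Fourier series of $p$ yields

$$
P=\frac2{\pi^2}\sum_{l=1,3,\dots}\frac{D_l}{l^2},\qquad D_l=\sum_j(\tilde x_j-\tilde x_{j+l})^2 .
$$

Each $D_l$ is even and at least 2. If $D_1\ge4$, then $P\ge\frac12+\frac4{\pi^2}>0.9$. If $D_1=2$, then $\pm\tilde{\mathbf x}$ is the indicator of an interval of length $s=|\mathbf x|^2$, and $D_l=2\min(l,s)$. In that case $P\ge1-4/\pi^2>0.594$ for $s\ge2$, and $P\ge2-112/(9\pi^2)>0.739$ for $s\ge4$.

Thus $|\mathbf x|^2\ge2$ implies $P^2>1/3$. With Eq. (10) this proves Eq. (B1), the case $|\mathbf x|^2=1$ being an equality. Likewise $|\mathbf x|^2\ge4$ implies $P^2>0.546>4\mu$. Then $\mathbf x\cdot F\mathbf x>2\sqrt{1+\mu w}\ge2(F_0-F_1)$, which completes Eq. (B2).

## Appendix C: Absence of the $s$-SF in finite arrays

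Let $N\ge3$ and $-a/24\le b<0$. Write $M=K_\sigma^{-2}W^2$, where

$$
W=(1-\xi)^{1/2},\qquad\xi=\tau(1+T),\qquad\tau=\frac{|b|}{a+|b|}\le\frac1{25}.
$$

For a pair of tubes put $\hat{\mathbf u}=(\mathbf e_j-\mathbf e_k)/\sqrt2$, $g=\hat{\mathbf u}\cdot W^{-1}\hat{\mathbf u}$ and $h=\hat{\mathbf u}\cdot W\hat{\mathbf u}$. By Eq. (4), the $s$-SF of this pair beats the $p$-SF of both tubes only if

$$
K_\sigma^2\,g<h-|W_{jj}-W_{kk}|. \tag{C1}
$$

The spectrum of $\xi$ lies in $[-0.026,0.172]$. The Taylor remainders of $(1-\xi)^{\mp1/2}$, divided by $\xi^2$, are monotonic. Their endpoint values give

$$
0.367\,\xi^2\le W^{-1}-1-\tfrac12\xi\le0.44\,\xi^2,\qquad W\le1-\tfrac12\xi-0.123\,\xi^2. \tag{C2}
$$

For neighbors $(j,j+1)$ we have $\hat{\mathbf u}\cdot\xi\hat{\mathbf u}=0$ and

$$
v_j\equiv|\xi\hat{\mathbf u}|^2=\tfrac12\tau^2(S_{j-1}+S_{N-j-1}),\qquad S_n=\sum_{l=1}^n\Big[\frac1{l^2}-\frac1{(l+1)^2}\Big]^2 .
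$$

Here $S_0=0$, and $9/16\le S_n<0.585$ for $n\ge1$. The edge pair has $v_1<0.2925\,\tau^2$. Its stability requires $K_\sigma g\ge1$, and hence

$$
K_\sigma^2\ge1-0.88\,v_1>1-0.258\,\tau^2. \tag{C3}
$$

We now check that Eq. (C1) fails for every pair.

For tubes that are not neighbors, $\hat{\mathbf u}\cdot\xi\hat{\mathbf u}\ge3\tau/4$, so $h/g\le1-3\tau/8$. For interior neighbors, $v_j\ge9\tau^2/16$, so $h/g\le1-0.489\,v_j<1-0.275\,\tau^2$. In both cases Eq. (C1) contradicts Eq. (C3).

For the edge pair, stability and Eq. (C2) give

$$
h-K_\sigma^2g\le h-1/g\le0.317\,v_1<0.093\,\tau^2 .
$$

To bound the diagonal elements, write $W=\sqrt{1-\tau}\,(1-\tau'T)^{1/2}$ with $\tau'=\tau/(1-\tau)\le1/24$. We use the identity

$$
\sqrt{1-t}=1-\frac t2-\frac{t^2}{2(1+\sqrt{1-t})^2}.
$$

On the spectrum of $\tau'T$, the coefficient of $-t^2$ lies between $0.1208$ and $0.1344$. Since $(T^2)_{22}\ge2$ and $(T^2)_{11}<\pi^4/90$,

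$$
W_{11}-W_{22}>\sqrt{1-\tau}\,\tau'^2\,(0.2416-0.1455)>0.096\,\tau^2 .
$$

Equation (C1) therefore fails for the edge pair too, and by reflection for the opposite edge.
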